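\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\flux}{a\text{-flux}}
\DeclareMathOperator{\diiv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]

\begin{document}

\title{Localized finite dimensional homogenization approximations of optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

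\begin{abstract}
We study divergence form elliptic equations and the system of linear elasticity with bounded measurable coefficients in $\Omega\subset\R^d$. Berlyand and Owhadi showed that the solutions with $L^2$ right hand sides can be approximated to order $h$, in the flux norm, by a space of the optimal dimension $O(h^{-d})$. Their basis functions have global support. For bases supported in cubes of side $O(h)$, the best known bound on the dimension was $O(h^{-d}\log^{d-1}(1/h))$. We remove the logarithm, for every $d\ge2$ and every symmetric uniformly elliptic coefficient. For scalar equations we also determine how many basis functions a single mesh cell may need. This number is bounded if $d=2$. It is of order exactly $\log\log(1/h)$ if $d\ge3$ and the contrast exceeds a dimensional constant. The bound on the dimension rests on a Carleson inequality, which says that an arbitrary coefficient acts like a constant one at most locations and scales. The lower bound rests on solutions that are confined to disjoint horns.
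\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the approximation of solutions of equations with rough coefficients by finitely many locally supported functions. Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain and $d\ge2$. The \emph{scalar problem} is
\begin{equation}\label{scalar}
-\diiv(a\nabla u)=f\in L^2(\Omega),\qquad u\in H^1_0(\Omega),
\end{equation}
where the matrix $a(x)$ is symmetric and measurable, and $I\le a(x)\le\Lambda I$. The number $\Lambda$ is the contrast. The \emph{vectorial problem} is
\begin{equation}\label{elast}
-\diiv(\mathsf C:\varepsilon(u))=f\in (L^2(\Omega))^d,\qquad u\in (H^1_0(\Omega))^d,
\end{equation}
where $\varepsilon(u)$ is the symmetrized gradient and $\mathsf C(x)$ is a measurable elasticity tensor whose eigenvalues on symmetric matrices lie in $[1,\Lambda]$.

Berlyand and Owhadi \cite{BO} introduced the flux norm $\|v\|_{\flux}$, which is the $L^2$ norm of the orthogonal projection of $a\nabla v$ onto $\nabla H^1_0(\Omega)$. With $\|v\|_a^2=\int_\Omega\nabla v\cdot a\nabla v$, it satisfies
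\begin{equation}\label{norms}
\|\nabla v\|_{L^2}\le\|v\|_a\le\|v\|_{\flux}\le\Lambda\|\nabla v\|_{L^2}.
\end{equation}
The accuracy of a finite dimensional space $V\subset H^1_0(\Omega)$ is measured by
\begin{equation}
\E(V):=\sup_{f\in L^2(\Omega)}\ \inf_{v\in V}\frac{\|u-v\|_{\flux}}{\|f\|_{L^2}} .
\end{equation}
Their main approximation theorem identifies the minimum of $\E(V)$ over all spaces of dimension $N$. It equals $\lambda_{N+1}^{-1/2}\asymp N^{-1/d}$, where $\lambda_k$ are the Dirichlet eigenvalues of the Laplacian. So accuracy $h$ takes about $h^{-d}$ functions, whatever the coefficient. In general these functions are supported on all of $\Omega$.

Localized bases of accuracy $O(h)$ have since been constructed in many ways. For general coefficients, all of them pay a factor that grows as $h\to0$. One can keep $O(h^{-d})$ functions and enlarge their supports \cite{OZ11,MP,HP}, for instance to diameter $h\log(1/h)$. Or one can keep supports of diameter $O(h)$ and use more functions per cell \cite{BL,GGS}. In the second approach, $\log^{d+1}(1/h)$ functions per cell suffice by \cite{GGS}, $\log^{d}(1/h)$ by \cite{Ma}, and $\log^{d-1}(1/h)$ by the sharp local width estimate of Jin \cite{Jin} and of Hauck, Ma and Peterseim \cite{HMP}. Ye \cite{Ye} showed that a bounded number cannot suffice if each basis function may depend on the coefficient only within distance $O(h)$. He lists as unresolved the question of whether a bounded number suffices when the whole coefficient is known.

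We prove that \emph{dimension $O(h^{-d})$, supports of diameter $O(h)$ and accuracy $O(h)$ can always be achieved together} (Theorem \ref{main}). We also answer the question in \cite{Ye}. A bounded number of functions on every cell suffices if $d=2$. If $d\ge3$ it does not, and the correct order is $\log\log(1/h)$ (Theorems \ref{main} and \ref{lower}).

In section \ref{sec:crit}, we reduce the problem to a condition on each cell that involves all scales between $h$ and $1$. A product inequality for singular values shows that $O(\log\log(1/h))$ functions are enough to meet it.

In section \ref{sec:carl}, we prove a Carleson inequality for the cubes on which $a$ does not act like a constant matrix. We then show that a run of consecutive scales without such a cube costs a bounded number of functions, however long the run is.

In section \ref{sec:fem}, we deduce the approximation theorems for \eqref{scalar} and \eqref{elast}. The planar case uses quasiregular maps.

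In section \ref{sec:low}, we prove the matching lower bound for $d\ge3$. We also show that for $d\ge3$ a localized space, unlike the global space of \cite{BO}, must have a dimension that depends on the contrast. The origins of the methods are discussed in section \ref{sec:rel}.

\section{Local spaces and a localization criterion}\label{sec:crit}

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$, $\Lambda$ and $\Omega$, and $0<h\le1/10$. We extend functions on $\Omega$ by zero, and we extend $a$ by $I$. Cubes have sides parallel to the axes, and $\lambda D$ is the concentric dilate of a cube $D$. We write
\[
\|w\|_D:=\Big(\frac1{|D|}\int_D|w|^2\Big)^{1/2}.
\]

\subsection{The criterion}

Let $\mathcal T_h$ be the set of cubes $K$ of the grid $h\Z^d$ such that the open cube $2K$ meets $\Omega$. Fix $\varphi_K\in C_c^\infty(2K)$ with $0\le\varphi_K\le1$, $|\nabla\varphi_K|\le C/h$ and $\sum_K\varphi_K=1$ on $\Omega$.

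\begin{Definition}
A \emph{local space} of resolution $h$ is a sum $V=\sum_{K\in\mathcal T_h}V_K$, where $V_K\subset H^1_0(\Omega)$ is a finite dimensional space of functions supported in $2K$. Its \emph{local dimensions} are the numbers $n_K=\dim V_K$.
\end{Definition}

For an open cube $D$, let $X(D)$ be the space of those $w\in L^2(D)$ that vanish outside $\Omega$, satisfy $\eta w\in H^1_0(D\cap\Omega)$ for all $\eta\in C_c^\infty(D)$, and solve $\diiv(a\nabla w)=0$ in $D\cap\Omega$. Testing with $\eta^2w$ gives Caccioppoli's inequality
\begin{equation}\label{cacc}
\|\nabla(\eta w)\|_{L^2}^2\le\|\eta w\|_a^2=\int w^2\,\nabla\eta\cdot a\nabla\eta\le\Lambda\|w\nabla\eta\|_{L^2}^2 .
\end{equation}
In particular $X(D)$ is closed in $L^2(D)$.

Let $\kappa\ge4$ be a power of two. It will be fixed in Lemma \ref{run}, in terms of $d$ and $\Lambda$. For a given cell $K$ and $k\ge0$, put
\[
r_k=\kappa^kh,\qquad D_k=2\kappa^kK,\qquad X_k=X(D_k),\qquad \|\cdot\|_k=\|\cdot\|_{D_k}.
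\]
We write $\dist_k$ for the distance in $\|\cdot\|_k$, and we omit restrictions to smaller cubes from the notation. Note that
\begin{equation}\label{trivial}
\|w\|_l\le\kappa^{d(k-l)/2}\|w\|_k\qquad(l\le k).
\end{equation}
Let $k_*$ be the least integer $k\ge1$ with $r_k\ge\diam\Omega+h$. Then $\Omega\subset D_{k_*}$ and $\kappa^{k_*}\le C/h$.

\begin{Definition}
Let $M\ge1$. A finite dimensional space $W\subset X_0$ is \emph{$M$-admissible} for $K$ if
\begin{equation}\label{adm}
\dist_0(w,W)\le M\kappa^{-3k}\|w\|_k\qquad\text{for all }0\le k\le k_*\text{ and }w\in X_k .
\end{equation}
\end{Definition}

\begin{Proposition}\label{glue}
If $W_K$ is $M$-admissible for each $K\in\mathcal T_h$, then the local space $V=\sum_K\varphi_KW_K$ satisfies $\E(V)\le CMh$.
\end{Proposition}

\begin{proof}
Fix $K$, and let $u_k\in H^1_0(D_k\cap\Omega)$ solve $-\diiv(a\nabla u_k)=f$ in $D_k\cap\Omega$. By Poincar\'e's inequality,
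\[
\|u_k\|_k+r_k\|\nabla u_k\|_k\le Cr_k^2\|f\|_k .
\]
For $k<k_*$ we have $u_{k+1}-u_k\in X_k$ and $\|u_{k+1}-u_k\|_k\le Cr_k^2\|f\|_{k+1}$. Since $u_{k_*}=u$, these differences add up to $u-u_0$ on $D_0$. Applying \eqref{adm} to each of them, we find $w_K\in W_K$ such that $e=u-u_0-w_K\in X_0$ satisfies
\[
\|e\|_0\le CMh^2\sum_{k=0}^{k_*}\kappa^{-k}\|f\|_k .
\]
Use \eqref{cacc} for $\varphi_Ke$, the bound on $u_0$, and the Cauchy--Schwarz inequality. This gives
\[
\|\nabla(\varphi_K(u-w_K))\|_{L^2}^2\le CM^2h^2\sum_{k=0}^{k_*}\kappa^{-k}\,h^d\|f\|_{2\kappa^kK}^2 .
\]
A point lies in at most $C\kappa^{kd}$ of the cubes $2\kappa^kK$, so $\sum_Kh^d\|f\|^2_{2\kappa^kK}\le C\|f\|_{L^2}^2$ for each $k$. Finally $u-\sum_K\varphi_Kw_K=\sum_K\varphi_K(u-w_K)$, and the supports have bounded overlap. We conclude by \eqref{norms}.
\end{proof}

\subsection{A bound valid on every cell}

The next lemma shows that a bounded number of functions can achieve \eqref{adm} for one value of $k$. The difficulty is to achieve it for all $k$ with the same functions.

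\begin{Lemma}\label{horn}
For every $p>0$ there is $N(p)$, depending only on $p$, $d$, $\Lambda$ and $\kappa$, with the following property. For all $0\le l<k$ there is $S\subset X_l$ with $\dim S\le N(p)$ and
\[
\dist_l(w,S)\le\kappa^{-p(k-l)}\|w\|_k\qquad(w\in X_k).
\]
\end{Lemma}

\begin{proof}
Let $R_k:X_k\to X_{k-1}$ be the restriction. By \eqref{cacc}, $\|\nabla w\|_{k-1}\le Cr_k^{-1}\|w\|_k$. Approximating $w$ by its averages on equal subcubes of $D_{k-1}$, we see that the singular values of $R_k$ satisfy $\sigma_i(R_k)\le Ci^{-1/d}$. Horn's inequality \cite{Horn} states that $\prod_{i\le N}\sigma_i(AB)\le\prod_{i\le N}\sigma_i(A)\sigma_i(B)$ for compact operators between Hilbert spaces. Hence
\[
\sigma_N(R_{l+1}\cdots R_k)\le\big(C(N!)^{-1/(dN)}\big)^{k-l}.
\]
Choose $N$ so that the bracket is at most $\kappa^{-p}$. Let $S$ be spanned by the first $N$ left singular vectors.
\end{proof}

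\begin{Proposition}\label{loglog}
For every cell and every integer $\ell\ge0$, there is an $M$-admissible space of dimension at most $C\ell$, with $M=\kappa^{(6+d)2^{-\ell}k_*}$.
\end{Proposition}

\begin{proof}
The interval $(2^{-\ell}k_*,k_*]$ contains at most $\ell$ of the numbers $q=1,2,4,\dots$. For each of them, take the space of Lemma \ref{horn} with $l=0$, $k=q$ and $p=6+d/2$. Let $W$ be the sum of these spaces.

If $k\le2^{1-\ell}k_*$, then \eqref{adm} follows from \eqref{trivial}. Otherwise one of the chosen numbers $q$ satisfies $k/2<q\le k$, and
\[
\dist_0(w,W)\le\kappa^{-pq}\|w\|_q\le\kappa^{-pq+dq/2}\|w\|_k\le\kappa^{-3k}\|w\|_k .\qedhere
\]
\end{proof}

\section{A Carleson inequality for rough coefficients}\label{sec:carl}

\subsection{Exceptional cubes}

For a cube $P$, define the symmetric matrix $\ba(P)$ by
\begin{equation}\label{coarse}
\xi\cdot\ba(P)\xi=\min_{\phi\in H^1_0(P)}\frac1{|P|}\int_P(\xi+\nabla\phi)\cdot a(\xi+\nabla\phi).
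\end{equation}
It lies between the harmonic and the arithmetic mean of $a$ over $P$. The $2^d$ cubes obtained by bisecting $P$ are its \emph{children}, and repeated bisection gives its \emph{descendants}. Gluing the minimizers on the children $P'$ of $P$ gives
\begin{equation}\label{subadd}
|P|\,\ba(P)\le\sum_{P'}|P'|\,\ba(P').
\end{equation}
We use the Frobenius norm on matrices. A cube is \emph{dyadic} if it belongs to one of the grids $2^ih\Z^d$, $i\in\Z$.

\begin{Definition}
Let $m\ge1$ be an integer. A cube $P$ is \emph{$m$-regular} if $|\ba(P')-\ba(P)|\le1/m$ for all its descendants $P'$ of generation at most $m$. A dyadic cube $Q$ is \emph{exceptional} if $3Q$ is not $m$-regular or if $3Q$ meets $\partial\Omega$.
\end{Definition}

\begin{Theorem}[Carleson inequality]\label{carleson}
There is $C_0=C_0(m,d,\Lambda,\Omega)$ such that, for every dyadic cube $\bar Q$,
\begin{equation}\label{packing}
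\sum_{Q\subset\bar Q,\ Q\text{ exceptional}}|Q|\le C_0|\bar Q| .
\end{equation}
If $b(x)$ is the number of exceptional cubes $Q\subset\bar Q$ that contain $x$, then
\begin{equation}\label{JN}
\int_{\bar Q}\exp\big(b/(2C_0)\big)\le2|\bar Q|.
\end{equation}
\end{Theorem}

\begin{proof}
Put $\delta(P)=\sum_{P'}|P'|\,|\ba(P')-\ba(P)|^2$, where the sum is over the children of $P$. Expanding the square gives
\[
\delta(P)=\sum_{P'}|P'|\,|\ba(P')|^2-|P|\,|\ba(P)|^2-2\,\ba(P):\Big(\sum_{P'}|P'|\,\ba(P')-|P|\,\ba(P)\Big).
\]
By \eqref{subadd}, the last scalar product is between two nonnegative matrices, so it is nonnegative. Dropping it leaves a telescoping expression. Therefore, for any cube $\bar P$, the sum of $\delta(P)$ over $\bar P$ and all its descendants is at most $d\Lambda^2|\bar P|$.

Suppose that $P$ is not $m$-regular. Then, within the first $m$ generations below $P$, the matrix $\ba$ changes by more than $m^{-2}$ from some cube $P''$ to one of its children. So $\delta(P'')\ge2^{-md}m^{-4}|P|$. Each $P''$ arises in this way from at most $m$ cubes $P$. Thus the cubes that are not $m$-regular, among $\bar P$ and its descendants, have total volume at most $2^{md}m^5d\Lambda^2|\bar P|$.

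Next, the triple of a dyadic cube is a child of the triple of a dyadic cube twice as large. Indeed, $[(i-1)r,(i+2)r)$ is one half of $[(i-1)r,(i+5)r)$ and one half of $[(i-4)r,(i+2)r)$, and one of these two intervals has its endpoints in $2r\Z$. So for $Q\subset\bar Q$, the cube $3Q$ equals or descends from $3\tilde Q$, where $\tilde Q$ is one of the $3^d$ dyadic cubes of the size of $\bar Q$ contained in $3\bar Q$. This proves \eqref{packing} for the first kind of exceptional cube.

Since $\partial\Omega$ is Lipschitz, at most $C2^{i(d-1)}$ cubes of generation $i$ in $\bar Q$ have a triple that meets $\partial\Omega$. Their total volume is at most $C2^{-i}|\bar Q|$. This completes the proof of \eqref{packing}.

Finally, $b^j\le j!\sum\mathbf 1_{Q^j}$, where the sum is over all chains $\bar Q\supseteq Q^1\supseteq\dots\supseteq Q^j$ of exceptional cubes. Applying \eqref{packing} $j$ times gives $\int_{\bar Q}b^j\le j!\,C_0^j|\bar Q|$, and \eqref{JN} follows.
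\end{proof}

\subsection{Approximation along regular scales}

We use the compactness theorem of $H$-convergence in the following form \cite[Chapter 1]{Allaire}. Every sequence of symmetric coefficients $a_i$ with fixed ellipticity bounds has a subsequence that $H$-converges to a symmetric coefficient $a_\infty$ with the same bounds. The convergence is local. On any open subset, if $w_i\rightharpoonup w$ in $H^1$ and $\diiv(a_i\nabla w_i)$ is independent of $i$, then $a_i\nabla w_i\rightharpoonup a_\infty\nabla w$ in $L^2$. In particular, solutions of Dirichlet problems converge weakly in $H^1$. Also $\ba_i(P)\to\ba_\infty(P)$ for every cube $P$, because $\ba(P)\xi$ is the average flux of the minimizer in \eqref{coarse}.

For a constant matrix $I\le A\le\Lambda I$, let $\Pol(A)$ be the space of $A$-harmonic polynomials of degree at most $3$. It is the kernel of $A:\nabla^2$, which maps the polynomials of degree at most $3$ onto those of degree at most $1$. So $\Pol(A)$ has a fixed dimension $N_0$ and depends continuously on $A$. It is invariant under translations and dilations.

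\begin{Lemma}\label{flat}
Given $\epsilon>0$ and $\kappa$, there is $m=m(\epsilon,\kappa,d,\Lambda)$ with the following property. Let $Q$ be a dyadic cube of side $r$ such that $3Q$ is $m$-regular and contained in $\Omega$. Put $A=\ba(3Q)$, and let $D\subset3Q$ be a cube of side $2r$. Then:
\begin{itemize}
\item[(i)] for every $w\in X(D)$ there is an $A$-harmonic $\bar w$ on $\frac12D$ with $\|w-\bar w\|_{\frac12D}\le\epsilon\|w\|_D$;
\item[(ii)] there is a linear map $p\mapsto w_p$ from $\Pol(A)$ to $X(D)$ with $\|w_p-p\|_D\le\epsilon\|p\|_D$;
\item[(iii)] $|\ba(3Q')-A|\le\epsilon$ for every dyadic cube $Q'\subset Q$ of side $r/\kappa$.
\end{itemize}
\end{Lemma}

\begin{proof}
In (ii), we take for $w_p$ the $a$-harmonic function in $3Q$ with boundary values $p$. Rescale so that $Q$ is the unit cube. Suppose that the lemma fails for coefficients $a_i$, cubes $D^i$ and integers $m_i\to\infty$. Along a subsequence, $a_i$ $H$-converges to some $a_\infty$ on $3Q$, the matrices $A_i$ converge to some $A_\infty$, and the cubes $D^i$ converge to some $D^\infty$.

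By regularity, $\ba_\infty(P)=A_\infty$ for every descendant $P$ of $3Q$. This matrix lies between the harmonic and arithmetic means of $a_\infty$ over $P$. Lebesgue's differentiation theorem therefore gives $a_\infty=A_\infty$ almost everywhere. So (iii) holds for large $i$.

If $p_i\in\Pol(A_i)$ and $\|p_i\|_{D^i}=1$, a subsequence converges to some $p\in\Pol(A_\infty)$. Then $w_{p_i}\to p$ in $L^2(3Q)$. So (ii) holds for large $i$.

Now let $w_i\in X(D^i)$ with $\|w_i\|_{D^i}=1$. By \eqref{cacc}, a subsequence converges on $D'=\frac34D^\infty$, weakly in $H^1$ and strongly in $L^2$, to an $A_\infty$-harmonic function $w$. The $A_i$-harmonic functions in $D'$ with boundary values $w$ also converge to $w$. So (i) holds for large $i$, and we have a contradiction.
\end{proof}

For a cell $K\in\mathcal T_h$, let $Q_k$ be the dyadic cube of side $r_k$ that contains $K$. Then $D_k\subset3Q_k$. If $Q_k$ is not exceptional, then $3Q_k\subset\Omega$.

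\begin{Lemma}\label{run}
One can choose $\kappa$ and $m$, depending only on $d$ and $\Lambda$, so that the following holds. Let $1\le k_1\le k_2$, and suppose that none of the cubes $Q_k$, $k_1\le k\le k_2$, is exceptional. Then there is one space $S\subset X_{k_2}$ of dimension $N_0$ such that
\begin{equation}\label{step}
\dist_{k-1}(w,S)\le\kappa^{-3}\|w\|_k\qquad(w\in X_k)
\end{equation}
for every $k\in[k_1,k_2]$.
\end{Lemma}

\begin{proof}
Put $A_k=\ba(3Q_k)$. For $w\in L^2(D_k)$, let $\bar w$ be its orthogonal projection in $L^2(\frac12D_k)$ onto the $A_k$-harmonic functions. Let $T_kw\in\Pol(A_k)$ be the Taylor polynomial of degree $3$ of $\bar w$ at the center of $K$. Then $T_k$ is a linear projection onto $\Pol(A_k)$. By interior estimates for constant coefficients there is $C_1=C_1(d,\Lambda)\ge1$, independent of $\kappa$, such that
\[
\|T_kw\|_k\le C_1\|w\|_k,\qquad\|\bar w-T_kw\|_{k-1}\le C_1\kappa^{-4}\|w\|_k,\qquad\|p\|_k\le C_1\kappa^3\|p\|_{k-1},
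\]
the last for all polynomials $p$ of degree at most $3$.

Put $\vartheta=1/(4C_1)$ and fix a power of two $\kappa\ge64C_1^3$. Choose $\epsilon\le\min(\vartheta/2,\kappa^{-4-d/2})$ so small that $|A-A'|\le\epsilon$ implies that every $p\in\Pol(A)$ is within $\frac\vartheta4\|p\|_D$ of $\Pol(A')$ in the norm $\|\cdot\|_D$, for any cube $D$. Take $m$ from Lemma \ref{flat}. By part (i) of that lemma,
\begin{equation}\label{taylor}
\|w-T_kw\|_{k-1}\le2C_1\kappa^{-4}\|w\|_k\qquad(w\in X_k,\ k_1\le k\le k_2).
\end{equation}

Say that $S$ is \emph{adapted at level $k$} if its restriction to $D_k$ has dimension $N_0$ and $\dist_k(s,\Pol(A_k))\le\vartheta\|s\|_k$ for all $s\in S$. By part (ii), there is a space $S\subset X_{k_2}$ of dimension $N_0$ that is adapted at level $k_2$. We show that if $S$ is adapted at a level $k\in[k_1,k_2]$, then \eqref{step} holds at that level, and $S$ is adapted at level $k-1$ when $k>k_1$.

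For $s\in S$ we have $\|s-T_ks\|_k\le(1+C_1)\vartheta\|s\|_k\le\frac12\|s\|_k$. So $\|s\|_k\le2\|T_ks\|_k$, and $T_k$ maps $S$ bijectively onto $\Pol(A_k)$. Given $w\in X_k$, choose $s\in S$ with $T_ks=T_kw$. Then $\|s\|_k\le2C_1\|w\|_k$, and \eqref{taylor} applied to $w-s$ gives
\[
\|w-s\|_{k-1}\le6C_1^2\kappa^{-4}\|w\|_k\le\kappa^{-3}\|w\|_k .
\]
This is \eqref{step}. Next, for any $s\in S$, \eqref{taylor} gives
\[
\|s-T_ks\|_{k-1}\le4C_1\kappa^{-4}\|T_ks\|_k\le4C_1^2\kappa^{-1}\|T_ks\|_{k-1}\le\tfrac\vartheta4\|T_ks\|_{k-1}.
\]
Hence $\|T_ks\|_{k-1}\le2\|s\|_{k-1}$, and restriction to $D_{k-1}$ is injective on $S$. By part (iii), $|A_{k-1}-A_k|\le\epsilon$. Therefore
\[
\dist_{k-1}(s,\Pol(A_{k-1}))\le\tfrac\vartheta2\|T_ks\|_{k-1}\le\vartheta\|s\|_{k-1}.\qedhere
\]
\end{proof}

From now on $\kappa$ and $m$ have these values.

\begin{Proposition}\label{typical}
Let $b_K$ be the number of $k\in[1,k_*]$ for which $Q_k$ is exceptional. Then $K$ has a $1$-admissible space of dimension at most $C(1+b_K)$. Moreover, $\sum_{K\in\mathcal T_h}e^{cb_K}\le Ch^{-d}$.
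\end{Proposition}

\begin{proof}
The nonexceptional indices in $[1,k_*]$ form at most $b_K+1$ intervals. For each interval take the space of Lemma \ref{run}. For each exceptional index $k$, take the space of Lemma \ref{horn} with $l=k-1$ and $p=3$. Let $W$ be the sum of the restrictions of all these spaces to $D_0$.

Given $w\in X_k$ with $k\ge1$, we can subtract an element of one of these spaces to obtain $w'\in X_{k-1}$ with $\|w'\|_{k-1}\le\kappa^{-3}\|w\|_k$. Repeating this $k$ times proves \eqref{adm} with $M=1$.

The cells of $\mathcal T_h$ are covered by at most $C$ dyadic cubes $\bar Q$ of side $r_{k_*}\le C$. On a cell $K\subset\bar Q$ we have $b\ge b_K$. So the last assertion follows from \eqref{JN}.
\end{proof}

\section{Application to theoretical finite element methods with localized bases}\label{sec:fem}

\subsection{Scalar divergence form equation}

\begin{Theorem}[Localized approximation of optimal dimension]\label{main}
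For every coefficient $a$ in \eqref{scalar} and every $0<h\le1/10$, there is a local space $V_h$ of resolution $h$ such that
\begin{equation}
\E(V_h)\le Ch,
\end{equation}
and whose local dimensions have all of the following properties.
\begin{itemize}
\item[(a)] $\sum_{K\in\mathcal T_h}e^{cn_K}\le Ch^{-d}$. In particular, $\dim V_h\le Ch^{-d}$.
\item[(b)] $\max_Kn_K\le C\log\log(1/h)$.
\item[(c)] $\max_Kn_K\le C$ if $d=2$.
\end{itemize}
The constants depend only on $d$, $\Lambda$ and $\Omega$.
\end{Theorem}

\begin{Theorem}\label{tradeoff}
For every $n\ge1$ and $0<h\le1/10$, there is a local space $V$ of resolution $h$ with $\max_Kn_K\le n$ and $\E(V)\le Ch^{1-Ce^{-cn}}$.
\end{Theorem}

\begin{Remark}
By \cite{BO}, the dimension in (a) is optimal up to a constant, even among spaces with global bases. By Theorem \ref{lower}, both (b) and the exponential dependence on $n$ in Theorem \ref{tradeoff} are optimal for $d\ge3$ and $\Lambda\ge\Lambda_d$.
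\end{Remark}

\begin{Remark}\label{contrastrem}
Replacing $h$ by a small multiple of $h$ gives $\E(V_h)\le h$, with supports of diameter at most $h$. The error bound is then independent of the contrast, as in \cite{BO}, and only the constant in the dimension depends on $\Lambda$. Proposition \ref{contrast} shows that this dependence is unavoidable for $d\ge3$.
\end{Remark}

\begin{proof}[Proof of Theorems \ref{main} and \ref{tradeoff}]
Each cell has a $C$-admissible space of dimension at most $C(1+b_K)$, by Proposition \ref{typical}. It has one of dimension at most $C\log\log(1/h)$, by Proposition \ref{loglog} with $\ell=\lceil\log_2k_*\rceil$. If $d=2$, it has one of dimension at most $C$, by Proposition \ref{planar} below. Let $W_K$ be the one of smallest dimension, and apply Proposition \ref{glue}. This proves Theorem \ref{main}.

For Theorem \ref{tradeoff}, use Proposition \ref{loglog} with $\ell=\lfloor n/C\rfloor$. Since $\kappa^{k_*}\le C/h$, we have $M\le Ch^{-(6+d)2^{-\ell}}$.
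\end{proof}

\begin{Corollary}
The Galerkin solution $u_h$ of \eqref{scalar} in the space $V_h$ of Theorem \ref{main} satisfies
\[
\|u-u_h\|_{L^2}+h\|\nabla(u-u_h)\|_{L^2}\le Ch^2\|f\|_{L^2}.
\]
In a basis drawn from the spaces $V_K$, the stiffness matrix has at most $Ch^{-d}$ nonzero entries.
\end{Corollary}

\begin{proof}
The estimate follows from \eqref{norms}, Galerkin orthogonality and the Aubin--Nitsche argument. Each cube $2K$ meets at most $3^d$ such cubes. So the number of nonzero entries is at most $C\sum_Kn_K^2$, and (a) applies.
\end{proof}

\subsection{The planar case}

\begin{Proposition}\label{planar}
If $d=2$, every cell has a $C$-admissible space of dimension at most $C$.
\end{Proposition}

We first prove an interior version. Here $B_R$ is the disc of radius $R$ about the origin.

\begin{Lemma}\label{plane}
Let $a$ be a symmetric coefficient on $\R^2$ with $\Lambda^{-1}I\le a\le\Lambda I$, equal to $I$ outside a bounded set. There is $W\subset L^2(B_1)$ with $\dim W\le6\Lambda+1$ such that
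\[
\dist_{L^2(B_1)}(w,W)\le C(\Lambda)R^{-3}\|w\|_{B_R}
\]
for all $R\ge1$ and all $a$-harmonic $w\in L^2(B_R)$.
\end{Lemma}

\begin{proof}
For real $g\in L^2(B_1)$ with mean zero, let $v$ be the finite energy solution of $-\diiv(a\nabla v)=g$ in $\R^2$. Then $\|\nabla v\|_{L^2}\le C\|g\|_{L^2}$. In $\{|z|>1\}$ the flux $a\nabla v$ is divergence free and has no net flow around $B_1$. So its rotation by $\pi/2$ is the gradient of a single valued function $\tilde v$. The map $F=v+i\tilde v$ is $\Lambda$-quasiregular there, since
\[
|\nabla v|^2+|a\nabla v|^2\le(\Lambda+\Lambda^{-1})\,\nabla v\cdot a\nabla v=(\Lambda+\Lambda^{-1})\det DF .
\]
Near infinity $F$ is holomorphic and has finite Dirichlet integral. After fixing the additive constants, $F(z)=c_1z^{-1}+c_2z^{-2}+\cdots$ there.

Let $q=\lceil3\Lambda\rceil$. The conditions $\int g=0$ and $c_1=\dots=c_{q-1}=0$ define a closed subspace of $L^2(B_1)$ of real codimension at most $2q-1$. Let $W$ be its orthogonal complement, and let $g\perp W$ have norm one.

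Both $v$ and $\tilde v$ solve uniformly elliptic equations in $\{1<|z|<3\}$. By Poincar\'e's inequality and local boundedness of solutions, the oscillation of $F$ on $\{|z|=2\}$ is at most $C$. The map $G(\zeta)=F(2/\zeta)$ is quasiregular in the unit disc and vanishes to order at least $q$ at $0$. By the maximum principle, $|G|\le C$.

The Sto\"ilow factorization \cite{AIM} gives $G=\phi\circ\chi$, where $\phi$ is holomorphic and $\chi$ is a $\Lambda$-quasiconformal map of the disc onto itself with $\chi(0)=0$. Mori's theorem \cite{Ahlfors} gives $|\chi(\zeta)|\le16|\zeta|^{1/\Lambda}$. The function $\phi$ also vanishes to order at least $q$ at $0$, so $|\phi(\zeta)|\le C|\zeta|^q$ by Schwarz's lemma. Therefore
\[
|v(z)|\le C|z|^{-q/\Lambda}\le C|z|^{-3}\qquad(|z|\ge2).
\]

The lemma is trivial for $R\le8$. For $R>8$, take $\eta\in C_c^\infty(B_{3R/4})$ with $\eta=1$ on $B_{R/2}$ and $|\nabla\eta|\le C/R$. Test the equation for $v$ with $\eta w$ and the equation for $w$ with $\eta v$. Together with Caccioppoli's inequality, this gives
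\[
\Big|\int gw\Big|=\Big|\int\nabla\eta\cdot a(w\nabla v-v\nabla w)\Big|\le CR^{-2}\|v\|_{L^2(B_R\setminus B_{R/4})}\|w\|_{L^2(B_R)}\le CR^{-3}\|w\|_{B_R}.
\]
Taking the supremum over $g$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{planar}]
Pick $y\in2K\cap\Omega$. There are a radius $r_\Omega>0$ and a bi-Lipschitz map $\Phi$ of $\R^2$ such that $\Omega$ coincides in $B(y,r_\Omega)$ with the preimage of the upper half plane. The radius and the Lipschitz constants depend only on $\Omega$. Far from $\partial\Omega$, the map $\Phi$ is a translation.

Push $a$ forward by $\Phi$, reflect it evenly across the horizontal axis, and set it equal to $I$ far away. Let $w\in X_k$ with $k\ge1$ and $r_k\le r_\Omega$. The odd reflection of $w\circ\Phi^{-1}$ solves the new equation in $B(\Phi(y),cr_k)$, and its mean square norm there is at most $C\|w\|_k$. Here we use that $\Phi(y)$ lies in the upper half plane.

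Apply Lemma \ref{plane}, rescaled to a disc $B(\Phi(y),Ch)$ that contains $\Phi(D_0)$. Pull the resulting space back to $D_0\cap\Omega$, extend it by zero, and project it orthogonally onto $X_0$. This gives \eqref{adm} with $M\le C$ for all $k$ with $Ch\le r_k\le r_\Omega$. Only a bounded number of values of $k$ remain, at the two ends of $[0,k_*]$. For these, \eqref{adm} follows from \eqref{trivial} after enlarging $M$.
\end{proof}

\subsection{Vectorial elasticity equations}

For \eqref{elast}, define $\E$ with the flux $\mathsf C:\varepsilon(v)$ in place of $a\nabla v$, as in \cite{BO}.

\begin{Theorem}
Theorem \ref{main} without (c), and Theorem \ref{tradeoff}, hold for \eqref{elast}.
\end{Theorem}

\begin{proof}
Sections \ref{sec:crit} and \ref{sec:carl} use four properties of the equation, and each holds for \eqref{elast}.

First, the energy of $\eta w$ equals the $\mathsf C$-energy of the symmetric part of $w\otimes\nabla\eta$ whenever $w$ solves the homogeneous system. With Korn's inequality on $H^1_0$, this gives \eqref{cacc} and the bounds on $u_k$, up to a constant.

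Second, we define $\ba(P)$ by \eqref{coarse} with a symmetric matrix $\xi$ and with $\varepsilon(\phi)$ in place of $\nabla\phi$. It is a nonnegative operator on symmetric matrices. It satisfies \eqref{subadd} and lies between the harmonic and arithmetic means of $\mathsf C$.

Third, the compactness theorem of $H$-convergence holds for elasticity \cite[Section 1.4]{Allaire}.

Fourth, solutions of the constant coefficient systems satisfy uniform interior estimates. The coefficient matrix of $\partial_1^2$ is invertible, so such a system maps the vector polynomials of degree at most $3$ onto those of degree at most $1$. Hence $\Pol(A)$ again has fixed dimension and depends continuously on $A$.

With these substitutions the proofs are unchanged.
\end{proof}

\section{Lower bounds}\label{sec:low}

\subsection{The number of functions on one cell}

\begin{Theorem}\label{lower}
Let $d\ge3$. There are a number $\Lambda_d$ depending only on $d$, a scalar coefficient $1\le a\le\Lambda_d$ on $\Omega$, and $c>0$ with the following property. Let $h\le c$, and let $n\ge1$ be an integer with $8\cdot16^n\le\log(1/h)$. If the restriction of $V\subset H^1_0(\Omega)$ to every cube of side $h$ has dimension at most $n$, then
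\begin{equation}
\E(V)\ge c\,h^{1-16^{-n-1}} .
\end{equation}
In particular, if the restrictions of $V$ to the cubes of side $h\le c$ have dimension at most $n$, for any $n\ge1$, and if $\E(V)\le Mh$, then $n\ge\log_{16}\log(1/h)-C(M)$.
\end{Theorem}

\begin{Remark}
The coefficient is the same for all $h$ and $n$, and $V$ may depend on it in any way. The theorem applies to every basis on a quasi-uniform mesh whose supports have diameter $O(h)$, with $n$ a fixed multiple of the largest number of basis functions per element.
\end{Remark}

We will construct about $\log\log(1/h)$ solutions with disjoint supports, all of which carry a large energy on the same cube of side $h$. The building block is a solution confined to a tube. The following lemma is proved in the appendix. We write $\T=\R/2\pi\Z$, and derivatives are taken in the flat coordinates $(t,\theta,s)\in\R\times\T\times\R$.

\begin{Lemma}\label{tube}
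There are $c_0>0$ and a nonzero function $U\in C^2(\R\times\T\times\R)$ with the following properties. The function $U$ vanishes for $t\notin(0,4)$, and $U(t,\theta,s+2\pi)=e^{-\pi/4}U(t,\theta,s)$. For every locally Lipschitz function $\rho(s)>0$ with $-2\rho\le\rho'\le0$, there is a divergence free vector field $\Sigma$ such that, almost everywhere,
\begin{equation}\label{pair}
\Sigma\cdot\nabla U\ge c_0\,\rho\,|\nabla U|^2,\qquad|\Sigma|\le c_0^{-1}\rho\,|\nabla U| .
\end{equation}
\end{Lemma}

\begin{Lemma}\label{horns}
Let $h>0$ and $R_j=\frac h2e^{4^j}$. There is a symmetric coefficient $a$ on $\R^3$, with absolute ellipticity bounds, and there are nonzero functions $u_j\in H^1(\R^3)$, $j\ge1$, with the following properties. They vanish outside pairwise disjoint sets, and $u_j$ is supported in $B(0,3R_j)$. Moreover $f_j=-\diiv(a\nabla u_j)\in L^2(\R^3)$, and with an absolute constant $c$,
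\begin{equation}\label{gain}
\|\nabla u_j\|^2_{L^2((-h/2,h/2)^3)}\ge c\,h^2e^{4^j/4}\,\|f_j\|_{L^2}^2 .
\end{equation}
\end{Lemma}

\begin{proof}
All constants in this proof are absolute. Write $x=(x_1,x_\perp)$ and $\delta=h/2$. For $0<x_1\le R_j$, put
\[
\rho_j(x_1)=2^{-j}x_1\sqrt{\max\{1,\log(x_1/\delta)\}} .
\]
Then $0<\rho_j'\le2$ and $\rho_j(R_j)=R_j$. Since $\rho_j=2\rho_{j+1}$ where both are defined, the horns
\[
H_j=\{0<x_1<R_j,\ \rho_j(x_1)<|x_\perp|<\tfrac95\rho_j(x_1)\}\subset B(0,\tfrac52R_j)
\]
are disjoint. Fix $j$ and use the coordinate $s=\int_{x_1}^{R_j}dy/\rho_j(y)\in[0,\infty)$. Put $\rho(s)=\rho_j(x_1(s))$ for $s\ge0$, and $\rho(s)=R_j$ for $s\le0$. Then $\rho'=-\rho_j'\rho$ for $s>0$, so Lemma \ref{tube} provides a field $\Sigma$.

Take smooth cutoffs $\eta(s),\zeta(s)\in[0,1]$. Let $\eta=0$ for $s\le1/2$ and $\eta=1$ for $s\ge1$. Let $\zeta=0$ for $s\le1$ and $\zeta=1$ for $s\ge2$. Define
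\[
U^*=\eta U,\qquad\Sigma^*=\zeta\Sigma+(1-\zeta)R_j\nabla U^* .
\]
Since $\rho\asymp R_j$ on $[0,2]$, the pair $(U^*,\Sigma^*)$ satisfies \eqref{pair} with a smaller constant. The divergence of $\Sigma^*$ is supported in $\{0\le s\le2\}$ and is bounded by $CR_j$.

The map
\[
\Xi(t,\theta,s)=\big(x_1(s),\ \rho(s)(1+t/5)(\cos\theta,\sin\theta)\big)
\]
is a locally bi-Lipschitz chart on $\{t>-5,\ s>0\}$. It sends $\{0<t<4,\ s>0\}$ onto $H_j$, and there both $D\Xi/\rho$ and its inverse are bounded. Define
\[
u_j=U^*\circ\Xi^{-1},\qquad\sigma_j=\frac{D\Xi\,\Sigma^*}{|\det D\Xi|}\circ\Xi^{-1}
\]
on $H_j$, and extend both by zero. Then
\begin{equation}\label{cone}
\sigma_j\cdot\nabla u_j\ge c|\nabla u_j|^2,\qquad|\sigma_j|\le C|\nabla u_j|,\qquad|\nabla u_j|^2dx\asymp\rho\,|\nabla U^*|^2\,dt\,d\theta\,ds .
\end{equation}
Away from the origin, $f_j:=-\diiv\sigma_j=-(\diiv\Sigma^*/|\det D\Xi|)\circ\Xi^{-1}$. This function is bounded by $CR_j^{-2}$ and is supported in a set of volume at most $CR_j^3$. So $\|f_j\|_{L^2}^2\le C/R_j$. The function $u_j$ is bounded, and $\nabla u_j$ and $\sigma_j$ are square integrable. As a point has zero capacity, $u_j\in H^1(\R^3)$ and $-\diiv\sigma_j=f_j$ on all of $\R^3$.

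At the points of $H_j$ where $\xi=\nabla u_j\ne0$, put
\[
a=I-\frac{\xi\otimes\xi}{|\xi|^2}+\frac{\sigma_j\otimes\sigma_j}{\sigma_j\cdot\xi}.
\]
Put $a=I$ at all remaining points of $\R^3$. By \eqref{cone}, $a$ is bounded and uniformly elliptic, and $a\nabla u_j=\sigma_j$.

The plane $x_1=\delta$ corresponds to
\[
s_\delta=2^j\int_0^{4^j}\max\{1,\tau\}^{-1/2}d\tau\in[2,\,2\cdot4^j],
\]
and $\rho(s_\delta)=2^{-j}\delta$. The part of $H_j$ where $s>s_\delta$ lies in $(-\delta,\delta)^3$. By \eqref{cone} and the relation $U(\cdot,s+2\pi)=e^{-\pi/4}U(\cdot,s)$, the energy of $u_j$ in this part is at least
\[
c\,\rho(s_\delta)e^{-s_\delta/4}\ge c\,2^{-j}\delta\,e^{-4^j/2}\ge c\,2^{-j}\delta\,e^{-4^j/2}R_j\|f_j\|_{L^2}^2=c\,\delta^22^{-j}e^{4^j/2}\|f_j\|_{L^2}^2 .
\]
Since $2^j\le e^{4^j/4}$, this proves \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
\emph{Step 1: one family of horns for each dyadic $h$.} Choose a ball $B'\subset\R^3$ and a cube $Q''\subset\R^{d-3}$ with $B'\times Q''\subset\Omega$. If $d=3$, the second factor is absent. Let $h_i=2^{-i}$, and let $J_i$ be the largest integer with $4^{J_i}\le\frac12\log(1/h_i)$. Apply Lemma \ref{horns} with $h=h_i$. The functions $u_1,\dots,u_{J_i}$ have compact support in a ball of radius $2h_i^{1/2}$. These radii are summable. So for $i\ge i_0$ we can translate the balls to disjoint balls $B^i\subset B'$. Put $G_i=B^i\times Q''$.

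Fix $i$, and use the coefficient $a\oplus I$ on $G_i$. Take $\chi\in C_c^\infty(Q'')$ equal to $1$ on $\frac12Q''$. Replace $u_j$ by $u_j\chi$, and $f_j$ by $f_j\chi-u_j\Delta\chi$. By the energy estimate, this multiplies the norm of $f_j$ by at most a constant. Now normalize so that $\|f_j\|_{L^2}=1$.

Take the product of the cube in \eqref{gain} with disjoint cubes of side $h_i$ in $\frac12Q''$. This gives disjoint cubes $D_1,\dots,D_I$ of side $h_i$, with $I\ge ch_i^{3-d}$. The number $\gamma_j=\|\nabla u_j\|_{L^2(D_\alpha)}$ does not depend on $\alpha$, and
\begin{equation}\label{gain2}
I\gamma_j^2\ge c\,h_i^2e^{4^j/4}.
\end{equation}
The fields $\nabla u_j/\gamma_j$, $1\le j\le J_i$, are orthonormal in each $L^2(D_\alpha)$.

\emph{Step 2: a scalar coefficient.} By the theorem of Marino and Spagnolo \cite{MS}, every symmetric uniformly elliptic coefficient is an $H$-limit of scalar coefficients whose bounds depend only on $d$ and on its own bounds. So $a\oplus I$ is the $H$-limit on $G_i$ of scalar coefficients with values in $[\lambda^{-1},\lambda]$, where $\lambda=\lambda(d)$.

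We claim that some member of this sequence has the following property. However it is extended to $\Omega$ with values in $[\lambda^{-1},\lambda]$, the solutions $\tilde u_j\in H^1_0(\Omega)$ with right hand sides $f_j$ satisfy
\begin{equation}\label{gram}
\Big\|\sum_j\beta_j\nabla\tilde u_j/\gamma_j\Big\|_{L^2(D_\alpha)}^2\ge\tfrac12|\beta|^2\qquad(\beta\in\R^{J_i},\ 1\le\alpha\le I).
\end{equation}
Otherwise there is a subsequence of extensions that violate \eqref{gram} for a fixed $\alpha$ and for convergent unit vectors $\beta$. We may assume that it $H$-converges on $\Omega$. By locality, the limit equals $a\oplus I$ on $G_i$. Since $u_j$ has compact support in $G_i$, it solves the limit problem. So $\tilde u_j\rightharpoonup u_j$ in $H^1_0(\Omega)$. Weak lower semicontinuity of the norm then contradicts the orthonormality in Step 1. This proves the claim.

Use such a scalar coefficient on each $G_i$, and use $1$ on the rest of $\Omega$. Multiplying by $\lambda$ gives values in $[1,\lambda^2]$ and only rescales the solutions. We take $\Lambda_d=\lambda^2$.

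\emph{Step 3: counting.} Given $h$, choose $i$ with $h_i\le h<2h_i$. Then $4^{J_i}>\frac18\log(1/h)\ge16^n$, so $J_i\ge2n$. Consider the $2n$ indices $j$ with $J_i-2n<j\le J_i$. They satisfy $4^j\ge\frac12\,16^{-n}\log(1/h)$.

Let $Z_\alpha$ be the restriction of $\nabla V$ to $D_\alpha$. It has dimension at most $n$. So the vectors $\beta\in\R^{2n}$ for which $\sum_j\beta_j\nabla\tilde u_j/\gamma_j$ is orthogonal to $Z_\alpha$ form a space of dimension at least $n$. Compute the Hilbert--Schmidt norm of the map that sends $\beta$ to the projection of this sum onto $Z_\alpha^\perp$. By \eqref{gram},
\[
\sum_j\gamma_j^{-2}\dist_{L^2(D_\alpha)}(\nabla\tilde u_j,Z_\alpha)^2\ge n/2 .
\]
Sum over $\alpha$. For one of the $2n$ indices $j$, we obtain from \eqref{gain2} that
\[
\inf_{v\in V}\|\nabla(\tilde u_j-v)\|_{L^2}^2\ge\tfrac14I\gamma_j^2\ge c\,h^2e^{4^j/4}\ge c\,h^{2-2\cdot16^{-n-1}} .
\]
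By \eqref{norms}, this proves the main estimate. If $\E(V)\le Mh$, it follows that either $8\cdot16^n>\log(1/h)$ or $16^{-n-1}\log(1/h)\le\log(M/c)$. This gives the last assertion.
\end{proof}

\subsection{Dependence on the contrast}

\begin{Proposition}\label{contrast}
Let $d\ge3$. There are a ball $\omega\subset\Omega$ and $c>0$, depending only on $\Omega$, with the following property. For all $h$ and all $N\ge1$, there are $\Lambda$ and a scalar coefficient with values in $\{1,\Lambda\}$ such that $\E(V)\ge cN^{-1/d}$ whenever the restriction of $V$ to some cell $K\subset\omega$ has dimension less than $N$.
\end{Proposition}

\begin{Remark}
So if the bounds are to be uniform in $\Lambda$, a local space with $\E(V)=O(h)$ needs on the order of $h^{-2d}$ functions. This order is attained by multiplying every basis function of \cite{BO} by every $\varphi_K$.
\end{Remark}

\begin{proof}
Fix two disjoint balls $\omega$ and $\omega'$ inside a ball contained in $\Omega$. In $\omega'$, place $N$ balls $B_i$ of radius $\delta=cN^{-1/d}$ whose closed doubles are disjoint. Join $B_i$ to the interior of every cell $K\subset\omega$ by a polygonal curve $\gamma_i\subset\Omega$. Since $d\ge3$, we can arrange that the sets $\overline{2B_i}\cup\gamma_i$ are disjoint.

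Curves have zero capacity when $d\ge3$. So there are $\phi_i\in H^1_0(\Omega)$ with disjoint supports, equal to $1$ near $\overline{B_i}\cup\gamma_i$, with $\|\nabla\phi_i\|_{L^2}^2\le C\delta^{d-2}$. Let $\Gamma_i\supset\overline{B_i}\cup\gamma_i$ be a connected finite union of open balls on which $\phi_i=1$. Put $a=\Lambda$ on $\bigcup_i\Gamma_i$ and $a=1$ elsewhere. Below, $C$ and $c$ do not depend on $\Lambda$.

Given $V$ and $K$, choose a unit vector $\beta\in\R^N$ such that $\sum_i\beta_i|\Gamma_i\cap K|^{-1}\int_{\Gamma_i\cap K}v=0$ for all $v\in V$. Put $f=\sum_i\beta_i|B_i|^{-1}\mathbf 1_{B_i}$, so that $\|f\|_{L^2}\le C\delta^{-d/2}$. Poincar\'e's inequality on the sets $\Gamma_i$ gives
\[
\Big|\int fv\Big|\le C_\Gamma\Lambda^{-1/2}\|v\|_a\qquad(v\in V),
\]
where $C_\Gamma$ does not depend on $\Lambda$, $V$ or $K$. Hence the energy projection of $u$ onto $V$ has norm at most $C_\Gamma\Lambda^{-1/2}$. On the other hand, testing \eqref{scalar} with $\sum_i\beta_i\phi_i$ gives $\|u\|_a\ge c\delta^{1-d/2}$. For $\Lambda$ large, we obtain $\inf_{v\in V}\|u-v\|_a\ge c\delta\|f\|_{L^2}$. We conclude by \eqref{norms}.
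\end{proof}

\section{Relations with homogenization theory and other works}\label{sec:rel}

\paragraph{Local approximation spaces.}
Proposition \ref{glue} is a partition of unity argument \cite{BM} with local spaces of $a$-harmonic functions, as in \cite{BL,GGS}. The bounds in \cite{BL,Ma,Jin,HMP} concern two cubes of comparable size. There the rate $\exp(-cn^{1/(d-1)})$ of \cite{Jin,HMP} cannot be improved even for the Laplacian, and it leads to $\log^{d-1}(1/h)$ functions per cell. Our gain comes from using all larger cubes at once. Lemma \ref{horn} is a form of the determinant argument used to count harmonic functions of polynomial growth \cite{CM,LW}, which also underlies \cite{Jin,HMP}. A bounded number of functions per cell was known to suffice for unidirectional coefficients \cite{BCO}, and under additional hypotheses on the harmonic coordinates \cite{OZ07}.

\paragraph{Homogenization without a small parameter.}
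The subadditive matrices $\ba(P)$ come from stochastic homogenization \cite{DM}, and controlling the homogenization error by their increments between scales is the idea of Armstrong and Smart \cite{AS}. Lemma \ref{run} follows the compactness method of Avellaneda and Lin \cite{AL} and the higher order large scale regularity theory of \cite{AKM}. In those works, periodicity or a random structure makes all large scales regular. Here we assume no structure. Theorem \ref{carleson} supplies the regular scales instead, in the spirit of Dorronsoro's quantitative differentiation theorem \cite{Dor}. The effective matrix may drift from scale to scale.

\paragraph{Failure of unique continuation.}
The proof of Lemma \ref{tube} uses a cascade of frequencies in alternating directions. This device is due to Pli\'s \cite{Plis} and Miller \cite{Miller}, and Filonov \cite{Fil} used it to construct a compactly supported eigenfunction. We need a version that decays along the tube and allows a variable weight. Solutions of this kind do not exist in the plane, which accounts for the difference between $d=2$ and $d\ge3$. Proposition \ref{contrast} uses the known nonlocal effect of thin, highly conducting fibers \cite{CS}.

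\section{Conclusions}

We have established the following results.
\begin{itemize}
\item The optimal order of approximation of \cite{BO} is attained by a basis supported in cubes of side $2h$, for scalar equations and for elasticity, with no loss in the order of the dimension.
\item For scalar equations, the largest number of functions needed on one cell is bounded if $d=2$. It is of order $\log\log(1/h)$ if $d\ge3$ and $\Lambda\ge\Lambda_d$.
\item For $d\ge3$ and $\Lambda\ge\Lambda_d$, the best worst case order of convergence with $n$ functions per cell is $1-e^{-\Theta(n)}$.
\end{itemize}
These are theorems about approximation, and we make no claim about the cost of computing the spaces. Our spaces depend on the coefficient far from their cells, and by \cite{Ye} a bounded number of layers would not be enough for a construction with bounded local dimensions. The constant in Theorem \ref{main}(a) comes from a compactness argument, so its dependence on $\Lambda$ is not explicit. We have not tried to optimize $\Lambda_d$.

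\section{Appendix}

\subsection{Proof of Lemma \ref{tube}}

\paragraph{The cascade.}
Fix $g\in C_c^\infty((-\frac34,\frac34))$ with $0\le g\le1$ and $\sum_{l\in\Z}g(\cdot+l)=1$. Then $g=1$ on $[-\frac14,\frac14]$. Fix also a smooth function $\gamma:[0,1]\to[0,1]$ with $\gamma(0)=0$ and $\gamma=1$ on $[\frac1{20},1]$. Let $L\ge3$ be a large integer. Until $L$ is chosen, all constants are independent of $L$ and $\rho$.

For $l\ge0$ and $0<t\le1$, put
\[
g_l(t)=g(l+\log_2t),\qquad F_l(t)=t^Lg_l(t),\qquad\nu_l=2^lL .
\]
Let $\xi_l=\theta$ for even $l$ and $\xi_l=s$ for odd $l$. Define
\[
v=\sum_lF_l\cos(\nu_l\xi_l),\qquad\hat s=s-\sum_{l\text{ odd}}\gamma(g_l)\frac{\sin(2\nu_ls)}{2\nu_l},\qquad U=e^{-\hat s/8}\,v .
\]
Note that $|\hat s-s|\le1$. The purpose of $\hat s$ is to make the amplitude stationary at the critical points of $v$.

Put $\mu(s)=\rho(s)e^{-s/8}$, so that $-3\mu\le\mu'\le-\mu/8$, and put $\hat\mu=\mu(\hat s)$. Define
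\[
\psi_0=\sum_{l\text{ even}}F_l'\,\frac{\sin(\nu_l\theta)}{\nu_l},\qquad\psi_1=\sum_{l\text{ odd}}F_l'\,\frac{\sin(\nu_ls)}{\nu_l},
\]
and, in the coordinates $(t,\theta,s)$,
\begin{equation}\label{Sigma}
\Sigma=\big(\partial_\theta(\hat\mu\psi_0)+\partial_s(\hat\mu\psi_1),\ -\partial_t(\hat\mu\psi_0),\ -\partial_t(\hat\mu\psi_1)\big).
\end{equation}
This field is divergence free. Let $\sigma$ be the field given by the same formula with $\hat\mu$ replaced by $1$.

\paragraph{Verification of \eqref{pair} for $0<t\le1$.}
Choose $l\ge0$ with $2^lt\in[\frac12,1]$. Only the indices $i=l,l+1$ contribute near $t$, and $g_l+g_{l+1}=1$. One of $\xi_l,\xi_{l+1}$ is $\theta$ and the other is $s$. Write $N=Lt^{L-1}$, $C_i=\cos(\nu_i\xi_i)$ and $S_i=\sin(\nu_i\xi_i)$. Since $|g_i'|\le C/t$ and $|g_i''|\le C/t^2$, we have
\begin{align*}
\sigma_t&=\partial_tv=N\big(g_lC_l+g_{l+1}C_{l+1}+O(1/L)\big),\\
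\partial_{\xi_i}v&=-N(2^it)\,g_iS_i,\\
\sigma_{\xi_i}&=-F_i''S_i/\nu_i=-N(2^it)^{-1}\big(g_i+O(1/L)\big)S_i .
\end{align*}
Thus
\[
\sigma=A\nabla v+O\big(N(|S_l|+|S_{l+1}|)/L\big),
\]
where $A$ is a diagonal matrix with entries in $[\frac14,4]$. Also $|v|+|\psi_0|+|\psi_1|\le CN/L$.

Put $\tau=|S_l|+|S_{l+1}|$ if both $g_l$ and $g_{l+1}$ are at least $\frac1{10}$, and put $\tau=1$ otherwise. We claim that, for large $L$,
\begin{equation}\label{claim}
|\nabla v|\ge cN\tau,\qquad|\nabla\hat s|\le C\tau .
\end{equation}
In the first case, the bound on $\nabla v$ follows from the formula for $\partial_{\xi_i}v$. For the odd index $i$ we have $\gamma(g_i)=1$ near $t$, so $\nabla\hat s=(0,0,2S_i^2)$.

In the second case, $g_i>\frac9{10}$ for one index $i$. If $|C_i|\ge\frac12$, then $|\partial_tv|\ge N(\frac9{20}-\frac1{10}-O(1/L))$. If not, then $|S_i|\ge\frac12$ and $|\partial_{\xi_i}v|\ge\frac9{40}N$. The bound $|\nabla\hat s|\le C$ always holds, because $t\nu_i\ge L/2$. This proves \eqref{claim}.

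By \eqref{claim}, all the error terms, including those produced by differentiating $\hat s$, are of size $O(|\nabla v|/L)$. That is,
\[
\nabla U=e^{-\hat s/8}\big(\nabla v+O(|\nabla v|/L)\big),\qquad\Sigma=\rho(\hat s)e^{-\hat s/8}\big(A\nabla v+O(|\nabla v|/L)\big).
\]
Moreover $\rho(\hat s)\asymp\rho(s)$. Now fix $L$ large enough. Then \eqref{pair} holds for $0<t\le1$.

\paragraph{The core of the tube.}
Near $t=1$ only the index $l=0$ contributes, with $F_0=t^L$ and $\hat s=s$. Extend $F_0$ smoothly to $[1,3]$, symmetrically about $t=2$, with $F_0'>0$ on $[1,2)$. On $[1,3]$, put $F_l=0$ for $l\ge1$ and $\hat s=s$. Extend all $F_l$ and $\hat s$ to $[3,4)$ by the same symmetry. The formulas above now define $U$ and $\Sigma$ for $0<t<4$. By symmetry, \eqref{pair} also holds for $3\le t<4$.

Since $F_0''>0$ near $t=1$ and $t=3$, there is $\beta\in C_c^\infty((1,3))$ with $\beta\ge0$, $\beta(2)>0$ and $F_0''+\beta>0$ on $[1,3]$. Put $p(s)=\int_s^\infty\mu$, so that $\mu/3\le p\le8\mu$. Add to \eqref{Sigma} the divergence free field
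\[
-\beta(t)\big(0,\ \mu\sin(L\theta)/L,\ p\cos(L\theta)\big).
\]
For $1\le t\le3$ we have $U=e^{-s/8}F_0\cos(L\theta)$, and we obtain
\[
\Sigma\cdot\nabla U=e^{-s/8}\Big[\big(\mu(F_0')^2+\tfrac18p\,\beta F_0\big)\cos^2(L\theta)+\mu(F_0''+\beta)F_0\sin^2(L\theta)\Big]\ge c\rho\,e^{-s/4}.
\]
In this region $|\nabla U|\asymp e^{-s/8}$ and $|\Sigma|\le C\rho e^{-s/8}$. So \eqref{pair} holds here as well.

\paragraph{Extension by zero.}
As $t\to0$, the derivatives of $U$ of order $j\le2$ are $O(t^{L-j})$, locally uniformly in $s$. The same holds with $4-t$ in place of $t$ as $t\to4$. So the extension of $U$ by zero is $C^2$. The potentials $\hat\mu\psi_0$ and $\hat\mu\psi_1$ extend by zero to locally Lipschitz functions, so the extension of $\Sigma$ by zero is divergence free in the sense of distributions. Finally, $v$ and $\hat s-s$ are $2\pi$-periodic in $s$, which gives $U(t,\theta,s+2\pi)=e^{-\pi/4}U(t,\theta,s)$. \qed

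\begin{thebibliography}{99}

\bibitem{Ahlfors}
L.~V. Ahlfors. \emph{Lectures on quasiconformal mappings}. Second edition, AMS, 2006.

\bibitem{Allaire}
G.~Allaire. \emph{Shape optimization by the homogenization method}. Springer, 2002.

\bibitem{AKM}
S.~Armstrong, T.~Kuusi, and J.-C. Mourrat. \emph{Quantitative stochastic homogenization and large-scale regularity}. Springer, 2019.

\bibitem{AS}
S.~Armstrong and C.~Smart. Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 49:423--481, 2016.

\bibitem{AIM}
K.~Astala, T.~Iwaniec, and G.~Martin. \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}. Princeton University Press, 2009.

\bibitem{AL}
M.~Avellaneda and F.-H. Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.}, 40:803--847, 1987.

\bibitem{BCO}
I.~Babu\v{s}ka, G.~Caloz, and J.~E. Osborn. Special finite element methods for a class of second order elliptic problems with rough coefficients. \emph{SIAM J. Numer. Anal.}, 31:945--981, 1994.

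\bibitem{BL}
I.~Babu\v{s}ka and R.~Lipton. Optimal local approximation spaces for generalized finite element methods with application to multiscale problems. \emph{Multiscale Model. Simul.}, 9:373--406, 2011.

\bibitem{BM}
I.~Babu\v{s}ka and J.~M. Melenk. The partition of unity method. \emph{Internat. J. Numer. Methods Engrg.}, 40:727--758, 1997.

\bibitem{BO}
L.~Berlyand and H.~Owhadi. Flux norm approach to finite dimensional homogenization approximations with non-separated scales and high contrast. \emph{Arch. Ration. Mech. Anal.}, 198:677--721, 2010. arXiv:0901.1463.

\bibitem{CS}
M.~Camar-Eddine and P.~Seppecher. Closure of the set of diffusion functionals with respect to the Mosco-convergence. \emph{Math. Models Methods Appl. Sci.}, 12:1153--1176, 2002.

\bibitem{CM}
T.~H. Colding and W.~P. Minicozzi II. Harmonic functions on manifolds. \emph{Ann. of Math.}, 146:725--747, 1997.

\bibitem{DM}
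G.~Dal Maso and L.~Modica. Nonlinear stochastic homogenization and ergodic theory. \emph{J. Reine Angew. Math.}, 368:28--42, 1986.

\bibitem{Dor}
J.~R. Dorronsoro. A characterization of potential spaces. \emph{Proc. Amer. Math. Soc.}, 95:21--31, 1985.

\bibitem{Fil}
N.~Filonov. Second-order elliptic equation of divergence form having a compactly supported solution. \emph{J. Math. Sci.}, 106:3078--3086, 2001.

\bibitem{GGS}
L.~Grasedyck, I.~Greff, and S.~Sauter. The AL basis for the solution of elliptic problems in heterogeneous media. \emph{Multiscale Model. Simul.}, 10:245--258, 2012.

\bibitem{HMP}
M.~Hauck, C.~Ma, and D.~Peterseim. Local approximation of $A$-harmonic functions and the super-localization conjecture. arXiv:2610.25230, 2026.

\bibitem{HP}
M.~Hauck and D.~Peterseim. Super-localization of elliptic multiscale problems. \emph{Math. Comp.}, 92:981--1003, 2023.

\bibitem{Horn}
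A.~Horn. On the singular values of a product of completely continuous operators. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 36:374--375, 1950.

\bibitem{Jin}
Jin. Local approximation widths for elliptic equations with measurable coefficients. 2026. As cited in \cite{HMP}.

\bibitem{LW}
P.~Li and J.~Wang. Counting dimensions of $L$-harmonic functions. \emph{Ann. of Math.}, 152:645--658, 2000.

\bibitem{Ma}
C.~Ma. A unified framework for multiscale spectral generalized FEMs and low-rank approximations to multiscale PDEs. \emph{Found. Comput. Math.}, 26:1699--1758, 2026.

\bibitem{MP}
A.~M{\aa}lqvist and D.~Peterseim. Localization of elliptic multiscale problems. \emph{Math. Comp.}, 83:2583--2603, 2014.

\bibitem{MS}
A.~Marino and S.~Spagnolo. Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}(x)D_j)$ con operatori $\sum D_j(\beta(x)D_j)$. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 23:657--673, 1969.

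\bibitem{Miller}
K.~Miller. Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients. \emph{Arch. Rational Mech. Anal.}, 54:105--117, 1974.

\bibitem{OZ07}
H.~Owhadi and L.~Zhang. Metric-based upscaling. \emph{Comm. Pure Appl. Math.}, 60:675--723, 2007.

\bibitem{OZ11}
H.~Owhadi and L.~Zhang. Localized bases for finite-dimensional homogenization approximations with nonseparated scales and high contrast. \emph{Multiscale Model. Simul.}, 9:1373--1398, 2011.

\bibitem{Plis}
A.~Pli\'s. On non-uniqueness in Cauchy problem for an elliptic second order differential equation. \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}, 11:95--100, 1963.

\bibitem{Ye}
C.~Ye. An order-one lower bound on the error of scalable generalized multiscale finite element space constructions. arXiv:2607.13888, 2026.

\end{thebibliography}

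\end{document}
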